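# Global Acceleration of Sinkhorn's Algorithm by Overrelaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Overrelaxation is a common way of speeding up Sinkhorn's algorithm, but its accelerated rate has been established only near the solution. We prove acceleration from every starting point, provided that the relaxation parameter of each row and column is reduced according to its own residual. Without any tuning, the dual objective converges at the rate $\mathcal O(1/k^2)$ on every feasible instance. The dimension-free number of steps needed for marginal error $\varepsilon$ drops from order $\varepsilon^{-2}$ to $\varepsilon^{-3/2}$. For positive matrices, Young's parameter yields a global linear rate proportional to the square root of the spectral gap. A family of $2\times2$ examples shows that these exponents are optimal among all relaxation rules with parameters in $[0,2]$ whose individual updates do not increase the objective.

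## 1 Introduction

This article studies matrix scaling problems, written in the dual form

$$
\inf_{z=(u,v)\in\mathbb R^{m+n}} F(z),\qquad F(z):=\sum_{i,j}P_{ij}(z)-a^{\mathsf T}u-b^{\mathsf T}v,\qquad P_{ij}(z):=K_{ij}e^{u_i+v_j}. \tag{1}
$$

Here $K$ is a nonnegative $m\times n$ matrix with $m,n\ge2$, and $a,b$ are positive probability vectors. We assume *feasibility*: some nonnegative matrix supported within the support of $K$ has row sums $a$ and column sums $b$. The infimum $F^*$ is then finite. The *marginal error* $|\nabla F(z)|_1$ is the $\ell^1$ distance of the row and column sums of $P(z)$ from their targets. A leading application is entropic optimal transport [2], where $K=e^{-c/\eta}$ for a cost $c$ and a small $\eta>0$.

Sinkhorn's algorithm [1] minimizes $F$ alternately in $u$ and $v$. Its overrelaxed version multiplies each step by a parameter $\omega\in(1,2)$ [4, 5]. Near the solution, Young's theory [3] gives a square-root speed-up for a suitable $\omega$, which is close to two on hard instances [5, 6]. These works leave open whether overrelaxation can also accelerate the approach to the solution, and thereby improve the worst-case complexity.

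We answer this question affirmatively and determine the optimal exponents. The method we analyze has four properties: (i) a step has the cost of a Sinkhorn step and uses no momentum variable, (ii) the objective decreases monotonically, (iii) the accelerated rates are global and non-asymptotic, and (iv) the sublinear rates require no knowledge of problem constants.

The only change to classical overrelaxation is that a row or column whose sum is $e^s$ times its target uses the parameter

$$
\omega(s)=1+\frac{\theta}{1+|s|},\qquad \theta\in[0,1]. \tag{2}
$$

Our bounds involve the initial gap $\Delta:=F(z_0)-F^*$. If $K$ is positive, they also involve

$$
R:=\log\max_{i,i',j,j'}\frac{K_{ij}K_{i'j'}}{K_{ij'}K_{i'j}},\qquad \lambda:=1-\sigma .
$$

Here $\sigma<1$ is the second singular value of $\operatorname{diag}(a)^{-1/2}P^*\operatorname{diag}(b)^{-1/2}$, and $P^*=P(z^*)$ for a minimizer $z^*$. Table 1 gives an overview.

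| quantity | matrix | Sinkhorn | rule (2) | result |
|---|---|---|---|---|
| $F(z_k)-F^*$ | feasible, fixed | $1/k$ [11] | $1/k^2$ | Thm. 3 |
| $F(z_k)-F^*$ | positive | $R^2/k$ [9, 10] | $R^3/k^2$ | Thm. 3 |
| steps to marginal error $\varepsilon$ | feasible | $\Delta\varepsilon^{-2}$ [8] | $\Delta\varepsilon^{-3/2}$ | Thm. 4 |
| steps to marginal error $\varepsilon$ | positive | $R/\varepsilon$ [9, 10] | $R/\sqrt\varepsilon$ | Thm. 4 |
| dependence of the linear-rate bound on $\lambda$ | positive | $1/\lambda$ [13] | $1/\sqrt\lambda$ | Thm. 5 |

*Table 1. Upper bounds up to constants, for $R\ge1$ and $\Delta\ge\varepsilon$. The first four rows use $\theta=1$, and the last uses Young's parameter. Marginal errors for (2) refer to an average of the iterates. Lower bounds are given in Thm. 6.*

The closest earlier work is that of Thibault, Chizat, Dossal and Papadakis [5]. They safeguard $\omega$ by requiring a Lyapunov function to decrease, and they prove global convergence together with the accelerated *local* rate. Lehmann, von Renesse, Sambale and Uschmajew [6] prove global convergence for constant $\omega<1+e^{-R/2}$, a range that shrinks exponentially with $R$. Soma and Uschmajew [7] extend the local analysis to operator scaling.

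Much more is known without relaxation. The dimension-free bounds in Table 1 follow from the analyses in [8, 9, 10]. Wang [11] proved the rate $\mathcal O(1/k)$ for the objective and the marginal error on every feasible instance. For the marginal error this is sharp whenever the infimum in (1) is not attained [12]. For doubly stochastic scaling, He [13] obtained a global bound of $\mathcal O(\lambda^{-1}(|z^*|_\infty+\log(n/\varepsilon)))$ steps. Our linear-rate bound has the square root of this dependence on $\lambda$, although it multiplies the radius and the logarithm instead of adding them.

Other approaches replace Sinkhorn's iteration by momentum schemes [14, 15, 16] or by extragradient methods [17]. Some of these have better complexity than the method studied here. Our aim is to determine what overrelaxation itself achieves.

The analysis is guided by Garabedian's view of overrelaxation as a damped wave equation [18]. In that picture, (2) adds a friction that is quadratic in the velocity, and the resulting exponents are those of cubic regularization [19]. We show that either the objective decreases substantially or an average of the iterates has a small gradient. Such a dichotomy has been used for nonconvex momentum methods [20, 21]. Here it has to be established without a Lipschitz gradient or Hessian, and with steps of unbounded size.

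Sec. 2 reviews relaxed scaling steps, and Sec. 3 introduces the algorithm. The rates are proved in Sec. 4. Sec. 5 contains the lower bounds and an application to optimal transport, and Sec. 6 concludes.

## 2 Relaxed Scaling Steps

We write $w:=(a,b)$ and use a single index $\ell$ for rows and columns, so that $\sum_\ell w_\ell=2$. We set $|\zeta|_w^2:=\sum_\ell w_\ell\zeta_\ell^2$. The *residual* of coordinate $\ell$ at $z$ is

$$
s:=\log\big(1+\partial_\ell F(z)/w_\ell\big).
$$

It is the logarithm of the ratio between the current and the desired marginal. A relaxed update replaces $z_\ell$ by $z_\ell-\omega s$. *Step* $k$ maps $z_k$ to $z_{k+1}$ by updating all rows if $k$ is even and all columns if $k$ is odd. We will use the following facts.

i) The update changes the residual from $s$ to $s^+=(1-\omega)s$. It leaves the other residuals of the same block unchanged.

ii) With $\varphi(s):=e^s-1-s$, the update decreases $F$ by exactly

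$$
w_\ell\big(\varphi(s)-\varphi(s^+)\big). \tag{3}
$$

This identity underlies the safeguard in [5]. Since $\varphi$ is not even, $|s^+|\le|s|$ does not guarantee descent.

iii) Let $\mathrm{KL}(Q|P):=\sum_{ij}(Q_{ij}\log(Q_{ij}/P_{ij})-Q_{ij}+P_{ij})$. For every feasible $Q$, the difference $F(z)-\mathrm{KL}(Q|P(z))$ is independent of $z$. Hence $\Delta\le \mathrm{KL}(Q|P(z_0))$. For positive $K$ we also have $F(z)-F^*=\mathrm{KL}(P^*|P(z))$.

**Definition 1.** A *descent relaxation* is a sequence of steps in which every coordinate update uses some $\omega\in[0,2]$ for which (3) is nonnegative. The parameters may differ between coordinates and steps, and may depend arbitrarily on the instance.

This class contains Sinkhorn's algorithm. It also contains every rule that selects a common $\omega\in[1,2]$ by checking descent at the smallest residual, as in [5]. Indeed, descent is automatic for $s\ge0$, and $\varphi((\omega-1)x)/\varphi(-x)$ is nondecreasing in $x>0$.

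## 3 Accelerated Sinkhorn Iteration

Fix $\theta\in[0,1]$ and set $\gamma:=1-\theta$. Starting from any $z_0$, the algorithm is

$$
\boxed{
\begin{aligned}
k\text{ even:}\quad & s_i=\log\frac{\sum_jP_{ij}(z_k)}{a_i}, & u_i&\leftarrow u_i-\Big(1+\frac{\theta}{1+|s_i|}\Big)s_i,\\
k\text{ odd:}\quad & s_j=\log\frac{\sum_iP_{ij}(z_k)}{b_j}, & v_j&\leftarrow v_j-\Big(1+\frac{\theta}{1+|s_j|}\Big)s_j .
\end{aligned}} \tag{4}
$$

For $\theta=0$ this is Sinkhorn's algorithm. At a minimizer, (4) has the same Jacobian as overrelaxation with the constant parameter $1+\theta$.

**A single update.** Rule (2) dissipates the objective to third order in the residual, even when $\gamma=0$. It also reverses the partial derivative, up to an error that is of second order when $\gamma=0$. The next lemma quantifies both effects for all $s$.

**Lemma 1.** *Consider an update in (4) with residual $s\in\mathbb R$, and define*

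$$
t:=\frac{|s|}{1+|s|},\quad d:=s^+-s,\quad \delta:=\varphi(s)-\varphi(s^+),\quad p:=e^s-1,\quad p^+:=e^{s^+}-1 .
$$

*Then*

$$
\delta\ge \tfrac12t^3+\tfrac14\gamma t^2,\qquad |d|\le 3t+2\delta,\qquad |p^+|\le2t,\qquad |p+p^+|\le 3\delta+3t^2+\gamma t .
$$

*In particular, (4) is a descent relaxation.*

*Proof.* Write $s=\nu x$ with $\nu\in\{-1,1\}$ and $x=t/(1-t)$, so that $s^+=-\nu\theta t$. The inequality $1-e^{-y}\ge y/(1+y)$ for $y\geq 0$ gives

$$
\varphi(\nu x)\ge\varphi(-x)\ge x-\log(1+x)=\sum_{r\ge2}\Big(1-\frac1r\Big)t^r .
$$

Moreover, $\varphi(-\nu t)\le\varphi(t)=\sum_{r\ge2}t^r/r!$. The quadratic terms cancel, and $1-1/r-1/r!\ge1/2$ for $r\ge3$. Therefore

$$
\varphi(\nu x)-\varphi(-\nu t)\ge \frac{t^3}{2(1-t)}=\frac{t^2x}{2}.
$$

Since $t<1$, we also have

$$
\varphi(-\nu t)-\varphi(-\nu\theta t)=\int_{\theta t}^t|e^{-\nu y}-1|\,\mathrm dy\ge\int_{\theta t}^t\frac y2\,\mathrm dy\ge\frac{\gamma t^2}4 .
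$$

Thus $\delta\ge t^2x/2+\gamma t^2/4$, which implies the first claim. It also gives $x=t+t^2+t^2x\le t+t^2+2\delta$, and hence $|d|=x+\theta t\le3t+2\delta$.

From $|s^+|\le t<1$ we obtain $|p^+|\le2t$ and $\varphi(s^+)\le t^2$. The last claim follows from

$$
p+p^+=\delta+2\varphi(s^+)+\nu(x-\theta t),\qquad 0\le x-\theta t\le\gamma t+t^2+2\delta. \qquad\square
$$

**Averaging.** A *window* with parameter $N\ge1$ consists of the iterates $z_{k_0},\dots,z_{k_0+2N}$. Its average is

$$
\bar z:=\sum_{k=k_0}^{k_0+2N}\alpha_kz_k,\qquad \alpha_k:=\frac{N-|k-k_0-N|}{N^2}. \tag{5}
$$

The weights sum to one and vanish at both ends. They satisfy $\alpha_k\le1/N$ and $|\alpha_{k+1}-\alpha_k|\le1/N^2$. The matrix $P(\bar z)$ is again a diagonal scaling of $K$. The average serves only as an output and is never fed back into (4).

## 4 Convergence Analysis

All rates follow from one estimate, which bounds the gradient at the average of a window by the decrease of $F$ across it. For a given window, we set

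$$
E:=F(z_{k_0})-F(z_{k_0+2N}),\qquad J:=\sum_k\alpha_kF(z_k)-F(\bar z),\qquad \beta_N:=\frac1{N^2}+\frac\gamma N .
$$

All constants hidden in $\mathcal O(\cdot)$ below are absolute.

**Theorem 2.** *For every window of (4) there is a number $T\ge0$ with*

$$
T\le 2E+2/N^2,\qquad \gamma T\le 4E/N, \tag{6}
$$

*such that, for all $\zeta\in\mathbb R^{m+n}$,*

$$
J\le 61E+12T,\qquad
\nabla F(\bar z)^{\mathsf T}\zeta\le(125E+27T)\,|\zeta|_\infty+\Big(\gamma+\frac2N\Big)\sqrt T\,|\zeta|_w . \tag{7}
$$

*In particular,*

$$
J\le100(E+\beta_N),\qquad |\nabla F(\bar z)|_1\le200(E+\beta_N). \tag{8}
$$

*Proof.* **i) Dissipation.** Fix a coordinate $\ell$, and let $I$ be the set of the $N$ steps in the window that update it. For $k\in I$, let $t_k,d_k,\delta_k,p_k,p_k^+$ be as in Lemma 1. Define

$$
D_\ell:=\sum_{k\in I}\delta_k,\qquad \kappa_\ell:=\frac1N\sum_{k\in I}t_k^2\le1,\qquad T:=\sum_\ell w_\ell\kappa_\ell .
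$$

By (3), $E=\sum_\ell w_\ell D_\ell$. Lemma 1 and Jensen's inequality give

$$
N\kappa_\ell^{3/2}\le2D_\ell,\qquad N\gamma\kappa_\ell\le4D_\ell . \tag{9}
$$

We have $\kappa\le N\kappa^{3/2}+N^{-2}$ for every $\kappa\ge0$. Summing over $\ell$ with weights $w_\ell$ therefore proves (6).

**ii) Cancellation.** Let $q_{k\ell}:=\partial_\ell F(z_k)/w_\ell$. For $k\in I$ we have $q_{k\ell}=p_k$ and $q_{k+1,\ell}=p_k^+$. The pairs $\{k,k+1\}$, $k\in I$, are disjoint. Because there are only two blocks, these pairs cover every index of positive weight. For any real sequence $y_k$ it follows that

$$
\sum_k\alpha_kq_{k\ell}y_k=\sum_{k\in I}\Big[\alpha_k(p_k+p_k^+)y_k+(\alpha_{k+1}-\alpha_k)p_k^+y_{k+1}+\alpha_kp_k^+(y_{k+1}-y_k)\Big].
$$

Lemma 1 and the bound $\sum_{k\in I} t_k\le N\sqrt{\kappa_\ell}$ then yield

$$
\Big|\sum_k\alpha_kq_{k\ell}y_k\Big|\le A_\ell\max_k|y_k|+\frac2N\sum_{k\in I}t_k|y_{k+1}-y_k|, \tag{10}
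$$

where

$$
A_\ell:=\frac{3D_\ell}N+3\kappa_\ell+\Big(\gamma+\frac2N\Big)\sqrt{\kappa_\ell}.
$$

Let $\bar g:=\sum_k\alpha_k\nabla F(z_k)$. Choosing $y_k\equiv1$ shows that $|\bar g_\ell|\le w_\ell A_\ell$. By the Cauchy–Schwarz inequality,

$$
\bar g^{\mathsf T}\zeta\le(3E+3T)|\zeta|_\infty+(\gamma+2/N)\sqrt T\,|\zeta|_w . \tag{11}
$$

**iii) The Jensen gap.** Call $\ell$ *regular* if $D_\ell\le N$. A regular coordinate travels a total distance

$$
X_\ell:=\sum_{k\in I}|d_k|\le3N\sqrt{\kappa_\ell}+2D_\ell\le5N .
$$

Set $y_{k\ell}:=z_{k\ell}-\bar z_\ell$ for regular $\ell$, so that $|y_{k\ell}|\le X_\ell$. Set $y_{k\ell}:=6N$ for all other $\ell$. For every row $i$ and column $j$ we claim that

$$
P_{ij}(z_k)-P_{ij}(\bar z)\le P_{ij}(z_k)\,(y_{ki}+y_{kj}).
$$

If both coordinates are regular, this is the inequality $1-e^{-y}\le y$. Otherwise it holds because $y_{ki}+y_{kj}\ge N\ge1$.

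The linear part of $F$ does not contribute to $J$, and the marginals of $P(z_k)$ are $w_\ell(1+q_{k\ell})$. Consequently,

$$
J=\sum_k\alpha_k\sum_{i,j}\big(P_{ij}(z_k)-P_{ij}(\bar z)\big)\le\sum_\ell w_\ell J_\ell,\qquad J_\ell:=\sum_k\alpha_k(1+q_{k\ell})y_{k\ell}.
$$

If $\ell$ is not regular, then

$$
J_\ell\le6N(1+A_\ell)\le42N+18D_\ell\le60D_\ell.
$$

If $\ell$ is regular, then $\sum_k\alpha_ky_{k\ell}=0$, and (10) gives

$$
J_\ell\le A_\ell X_\ell+\frac2N\sum_{k\in I}t_k(3t_k+2\delta_k)\le A_\ell X_\ell+6\kappa_\ell+4D_\ell .
$$

Using both bounds on $X_\ell$ and then (9), we find

$$
\begin{aligned}
A_\ell X_\ell&\le15D_\ell+\big(3\kappa_\ell+(\gamma+2/N)\sqrt{\kappa_\ell}\big)\big(3N\sqrt{\kappa_\ell}+2D_\ell\big)\\
&\le15D_\ell+9N\kappa_\ell^{3/2}+3N\gamma\kappa_\ell+6\kappa_\ell+12D_\ell\\
&\le57D_\ell+6\kappa_\ell .
\end{aligned}
$$

Hence $J_\ell\le61D_\ell+12\kappa_\ell$ in both cases. This proves the first inequality in (7).

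**iv) The gradient at the average.** By convexity of the exponential, the matrix $\sum_k\alpha_kP(z_k)-P(\bar z)$ is entrywise nonnegative. Its entries sum to $J$, and its row and column sums form the vector $\bar g-\nabla F(\bar z)$. Therefore

$$
|\bar g-\nabla F(\bar z)|_1=2J .
$$

Together with (11), this proves the second inequality in (7).

Finally, (6) gives $J\le85E+24/N^2$. We also have $|\zeta|_w\le\sqrt2|\zeta|_\infty$ and

$$
\gamma\sqrt{2T}\le\sqrt{8\gamma E/N}\le2E+\gamma/N,\qquad (2/N)\sqrt{2T}\le T+2/N^2 .
$$

Thus $|\nabla F(\bar z)|_1\le183E+58/N^2+\gamma/N$, and (8) follows. $\square$

To pass from gradients to function values, we write $G_k:=F(z_k)-F^*$. Lemma 8 in App. A provides a constant $L\ge1$, independent of $\theta$, such that

$$
G_2\le L,\qquad F(z)-F^*\le L|\nabla F(z)|_1\quad\text{for all }z\in\operatorname{conv}\{z_k:k\ge2\}. \tag{12}
$$

This constant is finite for every feasible instance. For positive $K$ we take $L=2R+7$, whatever the starting point.

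**Theorem 3.** *For every feasible instance and all $k\ge2$, the iterates of (4) satisfy*

$$
F(z_k)-F^*=\mathcal O\Big(\frac{L^3}{k^2}+\frac{\gamma L^2}{k}\Big).
$$

*Proof.* Consider a window with $k_0\ge2$. Since $F$ is nonincreasing along the iterates,

$$
G_{k_0+2N}\le F(\bar z)-F^*+J. \tag{13}
$$

By (8) and (12), the right-hand side is at most $\Lambda(E+\beta_N)$, where $\Lambda:=300L$. Substituting $E=G_{k_0}-G_{k_0+2N}$ gives

$$
G_{k_0+2N}-\Lambda\beta_N\le\frac{\Lambda}{1+\Lambda}\,\big(G_{k_0}-\Lambda\beta_N\big). \tag{14}
$$

Let $M:=\lceil2(1+\Lambda)\rceil$. Starting at $z_2$, divide the trajectory into stages $r=1,2,\dots$, where stage $r$ consists of $M$ consecutive windows with $N=2^r$. We claim that the gap after stage $r$ is at most $2\Lambda\beta_{2^r}$.

For $r=0$, the claim follows from $G_2\le L$. If it holds for $r-1$, then stage $r$ begins with a gap of at most $8\Lambda\beta_{2^r}$. By (14), it ends with a gap of at most $(1+7e^{-2})\Lambda\beta_{2^r}\le2\Lambda\beta_{2^r}$. This proves the claim.

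Stage $r$ ends by step $4M2^r$. For $k\ge4M$, choose $r$ with $4M2^r\le k<8M2^r$. Then

$$
G_k\le2\Lambda\big(64M^2/k^2+8M\gamma/k\big).
$$

For $2\le k<4M$, the same bound follows from $G_k\le L$. $\square$

For $\theta=1$, Thm. 3 and (8) show that the window with $k_0=2N$ has marginal error $\mathcal O(L^3/N^2)$. This includes all instances without a minimizer, on which Sinkhorn's error is exactly of order $1/k$ [11, 12]. A stopping test improves the dependence on $L$, and also gives a bound that does not involve $L$.

**Theorem 4.** *Let the instance be feasible, let $0<\varepsilon\le1$, and set $N:=\lceil30/\sqrt\varepsilon+800\gamma/\varepsilon\rceil$. Divide the trajectory of (4), from $z_2$ on, into consecutive windows with parameter $N$. Stop at the first window with $|\nabla F(\bar z)|_1\le\varepsilon$. The number of steps is*

$$
\mathcal O\Big(\min\Big\{L,\;1+\frac\Delta\varepsilon\Big\}\Big(\frac1{\sqrt\varepsilon}+\frac\gamma\varepsilon\Big)\Big).
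$$

*For $1-\sqrt\varepsilon\le\theta\le1$, this is $\mathcal O(\min\{L\varepsilon^{-1/2},\ \varepsilon^{-1/2}+\Delta\varepsilon^{-3/2}\})$.*

*Proof.* The choice of $N$ gives $\beta_N\le\varepsilon/400$. By (8), every unsuccessful window decreases $F$ by more than $\varepsilon/400$. There are therefore at most $400\Delta/\varepsilon$ unsuccessful windows.

For the other bound we count in two phases, as in [9]. After $\lceil L\rceil$ windows, Thm. 3 bounds the gap by $\mathcal O(L\beta_N)=\mathcal O(L\varepsilon)$. Only $\mathcal O(L)$ further windows can then be unsuccessful. Each window has $2N$ steps. $\square$

Our last upper bound is a global version of Young's square-root law.

**Theorem 5.** *Let $K$ be positive, $\theta<1$, $L=2R+7$, and $0<\varepsilon\le1$. From every starting point, (4) reaches $\mathrm{KL}(P^*|P(z_k))\le\varepsilon$ within*

$$
\mathcal O\Big(L\Big(\frac1\gamma+\frac\gamma\lambda\Big)\log\frac L\varepsilon\Big)
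$$

*steps. For Young's parameter $1+\theta=2/(1+\sqrt{1-\sigma^2})$, this is $\mathcal O(L\lambda^{-1/2}\log(L/\varepsilon))$.*

*Proof.* Consider a window with $k_0\ge2$ and $N=\lceil1/\gamma\rceil$. Then $\gamma+2/N\le3\gamma$, and $T\le4E$ by (6). Let $\zeta=\bar z-z^*$ be as in Lemma 8, and set $\Gamma:=\nabla F(\bar z)^{\mathsf T}\zeta$. That lemma gives $|\zeta|_\infty\le L$ and $|\zeta|_w^2\le L\Gamma/\lambda$. From (7) we obtain $J\le109E$ and

$$
\Gamma\le233LE+6\gamma\sqrt{EL\Gamma/\lambda}\le233LE+\frac\Gamma2+\frac{18\gamma^2LE}{\lambda}.
$$

By convexity, $F(\bar z)-F^*\le\Gamma$. Hence (13) implies

$$
G_{k_0+2N}\le\Gamma+J\le H\,(G_{k_0}-G_{k_0+2N}),\qquad H:=575L(1+\gamma^2/\lambda).
$$

Every $2N\le4/\gamma$ steps therefore multiply the gap by at most $H/(1+H)$. Since $G_2\le L$, the first claim follows. Young's parameter satisfies $\sqrt\lambda\le\gamma\le2\sqrt{2\lambda}$, which gives the second. $\square$

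## 5 Examples

We first give an example that limits the speed of every descent relaxation. We then apply Thm. 4 to optimal transport.

### 5.1 A worst-case example

Let $0<\varepsilon\le1/512$ and $R\ge4\log(1/\varepsilon)$. Consider

$$
K=\frac12\begin{pmatrix}1&e^{-R/2}\\e^{-R/2}&1\end{pmatrix},\quad a=\big(\tfrac12+\varepsilon,\tfrac12-\varepsilon\big),\quad b=\big(\tfrac12-\varepsilon,\tfrac12+\varepsilon\big),\quad z_0=0. \tag{15}
$$

The parameter $R$ agrees with its definition in Sec. 1. To match the marginals, $\log P_{12}$ must increase by an amount of order $R$. We show that the asymmetry of $\varphi$ limits its speed to order $\sqrt\varepsilon$.

**Theorem 6.** *The instance (15) has $\Delta\le\varepsilon R$ and $\lambda\ge\varepsilon$. Every descent relaxation satisfies the following.*

*i) If $k\le R/(120\sqrt\varepsilon)$, then every convex combination of $z_0,\dots,z_k$ has marginal error at least $2\varepsilon$.*

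*ii) If $k\le R/(240\sqrt\varepsilon)$, then $F(z_k)-F^*\ge\varepsilon R/4$.*

*Proof.* The matrix $Q$ with $Q_{11}=Q_{22}=1/2-\varepsilon$, $Q_{12}=2\varepsilon$ and $Q_{21}=0$ is feasible. Since $e^{-R/2}\le\varepsilon^2$,

$$
\Delta\le\mathrm{KL}(Q|K)=(1-2\varepsilon)\log(1-2\varepsilon)+2\varepsilon\log(4\varepsilon)+\varepsilon R+e^{-R/2}\le\varepsilon R .
$$

The largest singular value of the normalized matrix in Sec. 1 is one, so $\sigma=\det P^*/(1/4-\varepsilon^2)$. Both diagonal entries of $P^*$ are at most $1/2-\varepsilon$. Hence $\sigma\le(1-2\varepsilon)/(1+2\varepsilon)\le1-\varepsilon$.

Now set $h:=8\varepsilon\le1/64$, $y:=4\sqrt h$ and $\mathcal I:=[-y-3h,\,y+h]$. We prove by induction that, for $k\le R/(120\sqrt\varepsilon)$,

$$
\log\big(2P_{ii}(z_k)\big)\in\mathcal I\quad(i=1,2),\qquad P_{12}(z_k),\,P_{21}(z_k)\le\tfrac12e^{-R/2+30k\sqrt\varepsilon}\le\varepsilon . \tag{16}
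$$

This holds for $k=0$. Assume it holds at step $k$. Consider the update of a row or column $\ell$ with diagonal entry $P_{ii}$ and off-diagonal entry $P_{\mathrm o}$, and put $\xi:=\log(2P_{ii})$. Since $y+3h\le\log2$, we have $P_{ii}\ge1/4$. The residual is $s=\xi-\tau$, where

$$
\tau:=\log(2w_\ell)-\log(1+P_{\mathrm o}/P_{ii}),\qquad|\tau|\le h .
$$

The update replaces $\xi$ by $\xi^+=\tau+s^+$. Moreover, $|s^+|\le|s|$ because $\omega\in[0,2]$.

If $s\ge0$, then $2\tau-\xi\le\xi^+\le\xi$, and so $\xi^+\in\mathcal I$. If $s<0$, then $\xi^+\ge\xi$ and $s\ge-y-4h$. In this case the descent condition gives

$$
\varphi(s^+)\le\varphi(-y-4h)\le\varphi(-y)+4h(y+4h)\le\varphi(-y)+y^3/3\le\varphi(y).
$$

Thus $s^+\le y$, and again $\xi^+\in\mathcal I$.

In both cases the coordinate moves by at most $2|s|\le2(y+4h)\le30\sqrt\varepsilon$. Each entry of $P$ is affected by exactly one coordinate per step. This completes the induction.

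The bound $P_{12}\le\varepsilon$ is preserved under convex combinations of the iterates. The partial derivatives satisfy

$$
\partial_{u_1}F-\partial_{v_1}F=P_{12}-P_{21}-2\varepsilon=\partial_{v_2}F-\partial_{u_2}F .
$$

Both differences are at most $-\varepsilon$, which proves i).

The same identity gives $P_{12}^*\ge2\varepsilon$. For $k\le R/(240\sqrt\varepsilon)$, (16) implies

$$
\log\big(P^*_{12}/P_{12}(z_k)\big)\ge\log(4\varepsilon)+3R/8\ge1+R/8 .
$$

All four terms of $\mathrm{KL}(P^*|P(z_k))$ are nonnegative, and the $(1,2)$ term is at least $2\varepsilon\cdot R/8$. This proves ii). $\square$

Part i) requires $\Omega(R/\sqrt\varepsilon)$ steps, and hence $\Omega(\Delta\varepsilon^{-3/2})$ steps. It matches both bounds of Thm. 4.

Choosing $\varepsilon=(R/(240k))^2$ in part ii) gives a gap of $\Omega(R^3/k^2)$ whenever $R\le k\le Re^{R/8}/240$. This matches Thm. 3, including the power of $R$.

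Part ii) also shows that reducing the gap below $\Delta/4$ takes $\Omega(R/\sqrt\lambda)$ steps. The factor $L/\sqrt\lambda$ in Thm. 5 is therefore necessary, although it need not multiply the logarithm.

### 5.2 Optimal transport

**Corollary 7.** *Let $c\in[0,1]^{n\times n}$ and $0<\rho\le1$. Algorithm (4) with $\theta=1$, followed by averaging and rounding, finds a coupling of $a$ and $b$ whose cost is within $\rho$ of the optimum. It uses $\mathcal O(\rho^{-3/2}\log n)$ steps of $\mathcal O(n^2)$ operations each.*

*Proof.* We use the rounding result of [8, proof of Thm. 1]. Suppose a diagonal scaling of $e^{-c/\eta}$ has total mass one and marginal error at most $\varepsilon'$. It can then be rounded in $\mathcal O(n^2)$ operations to a coupling whose cost is within $2\eta\log n+4\varepsilon'$ of the optimum.

Take $\eta=\rho/(4\log n)$ and $\varepsilon=\rho/16$, so that $R\le2/\eta$. Thm. 4 gives a scaling with marginal error at most $\varepsilon$ within the stated number of steps. Its mass differs from one by at most $\varepsilon/2$. After normalization, the rounding result therefore applies with $\varepsilon'=2\varepsilon$. $\square$

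The corresponding bound for Sinkhorn's algorithm is $\mathcal O(\rho^{-2}\log n)$ [9, 10]. The extragradient method of [17] needs only $\tilde{\mathcal O}(1/\rho)$ iterations. Cor. 7 thus improves the bound for alternating scaling, but not the best bound for optimal transport.

## 6 Conclusion

Overrelaxation accelerates Sinkhorn's algorithm globally once each row and column reduces its parameter according to its own residual. The reduction dissipates enough of the objective to control the nonlinearity, while consecutive gradients still nearly cancel. This yields the rate $1/k^2$, the complexity $\varepsilon^{-3/2}$, and the square root of the spectral gap. No descent relaxation improves these exponents in the worst case. Our analysis does not decide whether a parameter shared by all coordinates can attain the same bounds, or whether rules outside Definition 1 can do better.

## Appendix A. Supporting Lemma for Thms. 3–5

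The first part of the following lemma adapts the standard bounds on Sinkhorn potentials [9, 10]. The second part separates the entries that a feasible matrix can use from the remaining ones, as in [11, 14].

**Lemma 8.** *i) If $K$ is positive, then (12) holds with $L=2R+7$. Moreover, for every $z\in\operatorname{conv}\{z_k:k\ge2\}$ there is a minimizer $z^*$ such that $\zeta=z-z^*$ satisfies*

$$
|\zeta|_\infty\le L,\qquad \lambda|\zeta|_w^2\le L\,\nabla F(z)^{\mathsf T}\zeta .
$$

*ii) For every feasible instance, (12) holds with some finite $L$ depending only on $K,a,b,z_0$.*

*Proof.* i) After a row step,

$$
u_i-u_i^*=\log\frac{(Ke^{v^*})_i}{(Ke^v)_i}+s_i^+,\qquad|s_i^+|\le1 .
$$

For every $v$, the ratio $(Ke^v)_i/(Ke^v)_{i'}$ lies between the minimum and the maximum over $j$ of $K_{ij}/K_{i'j}$. Hence $u-u^*$ has oscillation (maximum minus minimum) at most $R+2$. The same holds for $v-v^*$ after a column step.

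For $k\ge2$, the numbers $y_{ij}:=u_i-u_i^*+v_j-v_j^*$ therefore have oscillation at most $2R+4$. The total mass $\sum P^*_{ij}e^{y_{ij}}$ lies in $[1/e,e]$, because the residuals of the block last updated lie in $[-1,1]$. It follows that $|y_{ij}|\le2R+5$. In particular,

$$
G_2=\sum_{i,j} P_{ij}^*(e^{y_{ij}}-1-y_{ij})\le e-1+2R+5\le L .
$$

The bounds on the oscillations and on $|y_{ij}|$ extend to convex combinations.

Shift $z^*$ along $(\mathbf 1,-\mathbf 1)$ so that $a^{\mathsf T}(u-u^*)=b^{\mathsf T}(v-v^*)=:\mu$. Then $2\mu=\sum P_{ij}^*y_{ij}$, and so $|\zeta|_\infty\le|\mu|+R+2\le L$. Convexity of $F$ now gives (12).

Let $V_u$ and $V_v$ be the variances of $u-u^*$ under $a$ and of $v-v^*$ under $b$. Their covariance under $P^*$ is at least $-\sigma\sqrt{V_uV_v}$. Therefore

$$
\sum_{i,j}P_{ij}^*y_{ij}^2\ge4\mu^2+\lambda(V_u+V_v)\ge\lambda|\zeta|_w^2 .
$$

Finally, $(e^y-1)y\ge y^2/(1+|y|)$ for all real $y$, which gives

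$$
\nabla F(z)^{\mathsf T}\zeta=\sum_{i,j}P_{ij}^*(e^{y_{ij}}-1)y_{ij}\ge\frac{\lambda|\zeta|_w^2}{L}.
$$

ii) We use the Goldman–Tucker theorem [22]: every solvable linear program has a strictly complementary primal–dual solution. Apply it to the feasibility problem with zero objective. We obtain a feasible $Q$ with support $S$ and, after rescaling, a vector $\chi\in\mathbb R^{m+n}$ with the following property. The sum $\chi_i+\chi_j$ is zero on $S$ and at least one on the rest of the support of $K$. In particular, $w^{\mathsf T}\chi=0$.

The mass outside $S$ therefore satisfies

$$
\mu(z):=\sum_{(i,j)\notin S}P_{ij}(z)\le\nabla F(z)^{\mathsf T}\chi\le|\chi|_\infty|\nabla F(z)|_1 .
$$

The function

$$
F_S(z):=F(z)-\mu(z)=\sum_{(i,j)\in S}\big(K_{ij}e^{u_i+v_j}-Q_{ij}(u_i+v_j)\big)
$$

is convex, and it is coercive as a function of $(u_i+v_j)_{(i,j)\in S}$. Hence it attains its minimum, and $\min F_S\le F^*$. There is also a finite $B$ such that every $z$ with $F_S(z)\le F(z_0)$ lies within $\ell^\infty$ distance $B$ of a minimizer of $F_S$. This applies to every convex combination of the iterates.

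Since $|\nabla F_S-\nabla F|_1=2\mu$, convexity gives

$$
F(z)-F^*\le B|\nabla F_S(z)|_1+\mu(z)\le\big(B+(2B+1)|\chi|_\infty\big)|\nabla F(z)|_1 .
$$

We take $L$ to be the maximum of this constant, $\Delta$, and one. $\square$
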